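\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\large\bf The Hadamard multipliers of Hurwitz stable polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Garloff and Wagner [{\it J. Math. Anal. Appl. 1996}] proved that the Hadamard product of two real Hurwitz stable polynomials is stable. Kudra [{\it arXiv 2026}] conjectured a description of all polynomials of degree $n$ with positive coefficients whose Hadamard product with every stable polynomial of degree at most $n$ is stable, and confirmed it for $n\le 5$. We prove the conjecture for all $n$ in a stronger form: only two of its test polynomials are needed, and for $n\ge4$ neither can be omitted. This gives a description by Hurwitz determinants, and it extends a theorem of Bia{\l}as and G\'ora from degree four to every degree. We also characterize, by means of two entire functions, the positive sequences that preserve stability in all degrees.
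\end{abstract}

\emph{AMS Classification 2020:} 26C10, 30C15, 93D05

\section{Introduction}

This paper has three aims: to determine the positive coefficient multipliers that preserve the Hurwitz stability of real polynomials of bounded degree; to describe them by determinantal inequalities; and to solve the same problem without a bound on the degree. We begin with the definitions and the earlier work.

Let $f$ be a nonzero polynomial with nonnegative coefficients. We call $f$ \emph{stable} if all its zeros have negative real part, and \emph{quasi-stable} if none has positive real part. Let $\R_n^+$ be the set of polynomials of degree $n$ whose $n+1$ coefficients are all positive. It contains every stable polynomial of degree $n$. The \emph{Hadamard product} of $g=\sum b_kx^k$ and $f=\sum a_kx^k$ is
\[
g*f=\sum_k b_ka_kx^k .
\]

For real-rootedness the multipliers are well understood. A positive sequence $b_0,\dots,b_n$ preserves real-rootedness in degree at most $n$ exactly when it does so on the single polynomial $(1+x)^n$. This follows from the composition theorem of Schur and Szeg\H{o}, and such sequences are called $n$-sequences by Craven and Csordas \cite{CC}. For infinite sequences, P\'olya and Schur \cite{PS} showed that the test function is $e^x$. Borcea and Br\"and\'en \cite{BB} classified the linear operators that preserve the class of \emph{complex} polynomials with no zeros in a half-plane. Their classification does not cover real stable polynomials, which admit more multipliers.

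Garloff and Wagner \cite{GW} proved that $g*f$ is stable whenever $g$ and $f$ are stable. However, $g$ does not have to be stable for this to hold. Kudra \cite{Ku} studied the set
\[
X_n=\{g\in\R_n^+ : g*f \text{ is stable for every stable $f$ with } \deg f\le n\},
\]
called the \emph{idealizer} of the semigroup of stable polynomials. Put
\[
Q^{2l}(x)=(1+x^2)^l,\qquad Q^{2l+1}(x)=(1+x)(1+x^2)^l,
\]
and let $Y_n$ be the set of $g\in\R_n^+$ such that $g*(x^mQ^k)$ is quasi-stable for all $k\ge2$ and $m\ge0$ with $k+m\le n$. Kudra proposed the following conjecture.

\begin{conj}[{\cite[Conjecture 1]{Ku}}]\label{conj}
For every $n$ we have $X_n=Y_n$.
\end{conj}

For $n\le2$ both sets equal $\R_n^+$. Kudra proved that $X_n\subseteq Y_n$ for all $n$, and obtained equality for $n\le5$ from explicit inequalities between the coefficients. The case $n=4$ builds on work of Bia{\l}as and G\'ora \cite{BG}.

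We prove Conjecture \ref{conj} and reduce its list of tests to two. For $n\ge3$ and $g=\sum_{k=0}^nb_kx^k$, let $p=\lfloor n/2\rfloor$ and $q=\lfloor (n-1)/2\rfloor$, and define
\begin{align}
S_g&=g*Q^{2q+1}=\sum_{k=0}^{q}\binom qk(b_{2k}+b_{2k+1}x)\,x^{2k},\label{eq-S}\\
T_g&=\frac{g*(xQ^{2p-1})}{x}=\sum_{k=0}^{p-1}\binom{p-1}k(b_{2k+1}+b_{2k+2}x)\,x^{2k}.\label{eq-T}
\end{align}

\begin{thm}\label{thm-main}
For any $n\ge3$ and $g\in\R_n^+$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $g\in X_n$;
\item[\rm(ii)] $g*f$ is stable for every stable $f$ of degree exactly $n$;
\item[\rm(iii)] $g*f$ is quasi-stable for every quasi-stable $f$ of degree at most $n$;
\item[\rm(iv)] $g\in Y_n$;
\item[\rm(v)] $S_g$ and $T_g$ are quasi-stable.
\end{enumerate}
In particular, Conjecture \ref{conj} is true. For $n\ge4$, neither of the two conditions in {\rm(v)} can be omitted.
\end{thm}

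Condition (v) leads to explicit inequalities. The \emph{Hurwitz determinants} of a polynomial $\sum_{k=0}^dc_kx^k$ of degree $d$ are the leading principal minors of the matrix $(c_{d-2j+i})_{i,j=1}^d$, where $c_k=0$ for $k<0$ and for $k>d$.

\begin{thm}\label{thm-det}
For any $n\ge3$, the interior of $X_n$ consists of those $g\in\R_n^+$ for which all Hurwitz determinants of $S_g$ and $T_g$ are positive. Moreover, $X_n$ is the closure of this set in $\R_n^+$.
\end{thm}

Bia{\l}as and G\'ora \cite{BG} considered a generalized Hadamard product, in which a stable polynomial of degree $m$ is multiplied by each block of $m+1$ consecutive coefficients of $g$. They showed that, for $m\le4$, the inequalities $b_ib_{i+1}>b_{i-1}b_{i+2}$ make all these products stable. G\'ora asked whether the same inequalities suffice in degree five, and Kudra \cite{Ku} showed that they do not. The next result gives the exact condition in every degree. For $m=3,4$ it reduces to $b_ib_{i+1}\ge b_{i-1}b_{i+2}$.

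\begin{thm}\label{thm-block}
Let $3\le m<n$, let $d$ be the largest odd integer not exceeding $m$, and let $g=\sum_{k=0}^n b_kx^k\in\R_n^+$. The polynomials
\[
(b_j+b_{j+1}x+\dots+b_{j+m}x^m)*f,\qquad 0\le j\le n-m,
\]
are stable for every stable $f$ of degree $m$ if and only if $g*(x^jQ^d)$ is quasi-stable for $0\le j\le n-d$.
\end{thm}

We next remove the bound on the degree. A sequence $\gamma=\{\gamma_k\}_{k\ge0}$ of positive numbers acts on polynomials by $\gamma[\sum a_kx^k]=\sum\gamma_ka_kx^k$. Let $\mathcal L$ be the class of entire functions that are locally uniform limits of quasi-stable polynomials. We obtain the following analogue of the P\'olya--Schur theorem.

\begin{thm}\label{thm-entire}
A positive sequence $\gamma$ maps every stable polynomial to a stable polynomial if and only if both series
\begin{equation}\label{eq-Phi}
\Phi_0(x)=\sum_{k\ge0}\frac{\gamma_k}{\lfloor k/2\rfloor!}\,x^k,\qquad
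\Phi_1(x)=\sum_{k\ge0}\frac{\gamma_{k+1}}{\lfloor k/2\rfloor!}\,x^k
\end{equation}
define functions in $\mathcal L$.
\end{thm}

The remaining sections contain the proofs. In Section \ref{sec-finite} we collect the facts on interlacing that we need, and then prove Theorems \ref{thm-main}, \ref{thm-det} and \ref{thm-block}. Section \ref{sec-infinite} contains the proof of Theorem \ref{thm-entire} and an example. Splitting a polynomial into its even and odd parts and expanding their quotient in partial fractions are techniques used by Garloff and Wagner \cite{GW}. We combine them with Szeg\H{o}'s composition theorem, which extends each of the two tests to a whole family of polynomials.

\section{Multipliers of bounded degree}\label{sec-finite}

In this section the degree is bounded. We first translate quasi-stability into interlacing and show that Schur--Szeg\H{o} composition respects interlacing. We then deduce Theorem \ref{thm-main} and its two consequences.

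We often use Hurwitz's theorem in the following form: a locally uniform limit of polynomials with no zeros in an open half-plane either has no zeros there or vanishes identically.

\subsection{Interlacing}

Let $\HH$ be the open upper half-plane. Let $\RR$ be the set of nonzero polynomials with nonnegative coefficients and only real zeros. The first lemma is the classical Hermite--Biehler theorem in the form we need; compare \cite[Theorem 3]{GW}. We include a proof because common zeros and zeros at the origin will occur.

\begin{lem}\label{lem-HB}
Let $u$ and $v$ be nonzero polynomials with nonnegative coefficients. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $u(x^2)+xv(x^2)$ is quasi-stable;
\item[\rm(b)] $u,v\in\RR$, and $\im\big(u(y)/v(y)\big)\ge0$ for all $y\in\HH$;
\item[\rm(c)] $u\in\RR$, and there are $c,c_i\ge0$ such that
\begin{equation}\label{eq-pf}
v(y)=c\,u(y)+\sum_i c_i\,\frac{u(y)}{y+r_i},
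\end{equation}
where $-r_i$ runs over the distinct zeros of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $f(x)=u(x^2)+xv(x^2)$ and $\varphi(x)=xv(x^2)/u(x^2)$.

Assume (a). The zeros of $f$ are closed under conjugation, so $|f(-x)|\le|f(x)|$ for $\re x>0$. Since $f$ is neither even nor odd, the quotient $f(-x)/f(x)$ is not constant, and the maximum principle makes the inequality strict. Hence $2u(x^2)=f(x)+f(-x)$ has no zero with $\re x>0$, which gives $u\in\RR$. Also
\[
\varphi(x)=\frac{f(x)-f(-x)}{f(x)+f(-x)}
\]
has positive real part for $\re x>0$. The poles of $\varphi$ lie on the imaginary axis or at infinity, so they are simple and have positive coefficients in the partial fraction expansion. Since $\varphi$ is odd,
\begin{equation}\label{eq-foster}
\varphi(x)=cx+\sum_i\frac{c_ix}{x^2+r_i},\qquad c,c_i\ge0.
\end{equation}
This is (c). Conversely, assume (c). For $\re x>0$ we have $u(x^2)\ne0$, and \eqref{eq-foster} gives $\re\varphi(x)\ge0$. Thus $f(x)=u(x^2)(1+\varphi(x))\neq0$, which is (a).

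If (c) holds, then $\im(v/u)\le0$ on $\HH$. By the open mapping theorem the nonzero function $v/u$ cannot vanish in $\HH$, and (b) follows. If (b) holds, then $v/u$ is a real rational function with nonpositive imaginary part on $\HH$. Hence $v/u=-ay+c+\sum_i c_i/(y+r_i)$ with $a,c_i\ge0$ and $c$ real. Since $v/u>0$ for $y>0$, we have $a=0$ and $c\ge0$, which is (c).
\end{proof}

We write $v\prec u$ when the conditions of Lemma \ref{lem-HB} hold. Taking $u$ and $v$ linear shows that, for positive coefficients,
\begin{equation}\label{eq-cubic}
c_0+c_1x+c_2x^2+c_3x^3\ \text{ is quasi-stable}\iff c_1c_2\ge c_0c_3 .
\end{equation}

\begin{lem}\label{lem-cone}
Let $\lambda_1,\dots,\lambda_s\ge0$, not all zero.
\begin{enumerate}
\item[\rm(a)] If $v\prec u_i$ for all $i$, then $v\prec\sum_i\lambda_iu_i$.
\item[\rm(b)] If $v_i\prec u$ for all $i$, then $\sum_i\lambda_iv_i\prec u$.
\end{enumerate}
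\end{lem}

\begin{proof}
For (a), put $u=\sum_i\lambda_iu_i$. This is a nonzero polynomial with nonnegative coefficients, and $\im(u/v)\ge0$ on $\HH$. By the open mapping theorem $u$ has no zero in $\HH$, so $u\in\RR$ and $v\prec u$. Part (b) follows by adding the expansions \eqref{eq-pf}.
\end{proof}

For polynomials $P=\sum p_ky^k$ and $h=\sum h_ky^k$ of degree at most $N$, the \emph{Schur--Szeg\H{o} composition} is
\[
P\circ_Nh=\sum_{k=0}^N\binom Nk^{-1}p_kh_ky^k .
\]
We use the following case of Szeg\H{o}'s theorem.

\begin{thm}[{\cite{Sz}; see also \cite[Chapter 3]{RS}}]\label{thm-szego}
Let $P$ and $h$ be complex polynomials of degree $N$. If all zeros of $P$ lie in a closed half-plane $K$, then every zero of $P\circ_Nh$ has the form $-\kappa r$, where $\kappa\in K$ and $h(r)=0$.
\end{thm}

\begin{lem}\label{lem-comp}
Let $v\prec u$ and $h\in\RR$, where all three polynomials have degree at most $N$. If $u\circ_Nh$ and $v\circ_Nh$ are nonzero, then $v\circ_Nh\prec u\circ_Nh$.
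\end{lem}

\begin{proof}
Fix $w\in\HH$. By Lemma \ref{lem-HB}(b), the polynomial $P=u+wv$ has no zero in $\HH$. For $\varepsilon>0$ put
\[
P_\varepsilon(y)=P(y)(1+\varepsilon y)^{N-\deg P},\qquad
h_\varepsilon(y)=h(y+\varepsilon)(1+\varepsilon y)^{N-\deg h}.
\]
Both have degree $N$. The zeros of $P_\varepsilon$ lie in the closed lower half-plane, and those of $h_\varepsilon$ are negative. By Theorem \ref{thm-szego}, $P_\varepsilon\circ_Nh_\varepsilon$ has no zero in $\HH$.

Write $U=u\circ_Nh$ and $V=v\circ_Nh$. As $\varepsilon\to0$, the polynomial $P_\varepsilon\circ_Nh_\varepsilon$ tends to $U+wV$. The limit is nonzero, because $U$ and $V$ are real, $V\ne0$ and $w\notin\R$. Therefore
\begin{equation}\label{eq-UV}
U(y)+wV(y)\ne0\qquad\text{for all }y,w\in\HH.
\end{equation}
Letting $w\to0$ shows that $U$ has no zero in $\HH$. Dividing by $w$ and letting $w\to\infty$ shows the same for $V$. So $U,V\in\RR$. By \eqref{eq-UV}, $U/V$ takes no value in the open lower half-plane on $\HH$. Hence $V\prec U$.
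\end{proof}

\subsection{Two test polynomials}

This subsection contains the proof of Theorem \ref{thm-main}. For $g=\sum b_kx^k$ and $h=\sum h_ky^k$, define
\[
\alpha[h]=\sum_k b_{2k}h_ky^k,\qquad \beta[h]=\sum_k b_{2k+1}h_ky^k .
\]
Then
\begin{equation}\label{eq-split}
g*\big(u(x^2)+xv(x^2)\big)=\alpha[u](x^2)+x\,\beta[v](x^2).
\end{equation}
The next lemma extends a single test to a family of polynomials.

\begin{lem}\label{lem-spread}
Suppose that $b_0,\dots,b_{2N+1}>0$ and that $g*Q^{2N+1}$ is quasi-stable. Then $g*\big((1+x)h(x^2)\big)$ is quasi-stable for every $h\in\RR$ of degree at most $N$.
\end{lem}

\begin{proof}
By \eqref{eq-split} and Lemma \ref{lem-HB}, the hypothesis says that $\beta[(1+y)^N]\prec\alpha[(1+y)^N]$. We have
\[
\alpha[h]=\alpha[(1+y)^N]\circ_Nh,\qquad \beta[h]=\beta[(1+y)^N]\circ_Nh,
\]
and both polynomials are nonzero. Lemma \ref{lem-comp} gives $\beta[h]\prec\alpha[h]$, which is the assertion.
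\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Clearly (i) implies (ii), and (iii) implies (iv). Condition (iv) implies (v) by the definition of $Y_n$; when $n=3$, the polynomial $T_g$ is linear and imposes no condition.

Assume (ii), and let $f$ be quasi-stable of degree $m\le n$. For $\varepsilon>0$, the polynomial $f(x+\varepsilon)(1+\varepsilon x)^{n-m}$ is stable of degree $n$. Its Hadamard product with $g$ is therefore stable, and it tends to $g*f\ne0$ as $\varepsilon\to0$. This proves (iii).

It remains to show that (v) implies (i). Assume (v). Lemma \ref{lem-spread} with $N=q$ gives
\begin{equation}\label{eq-A}
\beta[h]\prec\alpha[h]\qquad\text{for all }h\in\RR\text{ with }\deg h\le q .
\end{equation}
Now apply Lemma \ref{lem-spread} with $N=p-1$ to the polynomial $\sum_kb_{k+1}x^k$, whose Hadamard product with $Q^{2p-1}$ is $T_g$. Multiplying the conclusion by $x$, we find that $g*\big((x+x^2)h(x^2)\big)$ is quasi-stable. By \eqref{eq-split}, this means that
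\begin{equation}\label{eq-B}
\beta[h]\prec\alpha[yh]\qquad\text{for all }h\in\RR\text{ with }\deg h\le p-1 .
\end{equation}

Let $f=u(x^2)+xv(x^2)$ be stable of degree $m$. The case $m=0$ is trivial, so let $1\le m\le n$. Then $u$ and $v$ are nonzero, $\deg u\le p$ and $\deg v\le q$. By Lemma \ref{lem-HB},
\[
v=c\,u+\sum_ic_ih_i,\qquad u=(y+r_i)h_i,\qquad c,c_i,r_i\ge0 .
\]
Each $h_i$ lies in $\RR$ and has degree at most $p-1\le q$. So both \eqref{eq-A} and \eqref{eq-B} apply to $h_i$. Since
\[
\alpha[u]=\alpha[yh_i]+r_i\,\alpha[h_i],
\]
Lemma \ref{lem-cone}(a) yields $\beta[h_i]\prec\alpha[u]$ for every $i$. If $c>0$, then $\deg u=\deg v\le q$, and \eqref{eq-A} also gives $\beta[u]\prec\alpha[u]$. Thus $\beta[v]$ is a nonzero nonnegative combination of polynomials $V$ with $V\prec\alpha[u]$. By Lemma \ref{lem-cone}(b) we have $\beta[v]\prec\alpha[u]$. In view of \eqref{eq-split}, the polynomial $g*f$ is quasi-stable.

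We now exclude zeros on the imaginary axis. Let $V_m$ be the space of real polynomials of degree at most $m$. The stable polynomials of degree $m$ form an open subset of $V_m$. Since all $b_k$ are positive, $f\mapsto g*f$ is a linear automorphism of $V_m$. The image $\Omega$ of this open subset is therefore open, and we have just shown that it consists of quasi-stable polynomials. Suppose that $F\in\Omega$ has a zero on the imaginary axis. For small $\varepsilon>0$, the polynomial $F(x-\varepsilon)$ belongs to $\Omega$ and has a zero with real part $\varepsilon$. This is a contradiction, so (i) holds.

Finally, let $n\ge4$. We show that each of the two tests is needed. For $g=2+x+x^2+\dots+x^n$, the polynomial $T_g=Q^{2p-1}$ is quasi-stable. But $g*Q^3=2+x+x^2+x^3$ is not quasi-stable by \eqref{eq-cubic}, so $g\notin X_n$.

Next take $b_{2k}=k+1$ and $b_{2k+1}=q+1-k$. These coefficients are positive, and
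\[
S_g=(1+x^2)^{q-1}\big(1+(q+1)x+(q+1)x^2+x^3\big)
\]
is quasi-stable by \eqref{eq-cubic}. But $b_2b_3=2q<3(q+1)=b_1b_4$. So $g*(xQ^3)$ is not quasi-stable, and again $g\notin X_n$.
\end{proof}

\subsection{Hurwitz determinants}

We recall the Routh--Hurwitz criterion \cite[Theorem 11.4.5]{RS}: a polynomial with positive coefficients is stable if and only if all its Hurwitz determinants are positive. To prove Theorem \ref{thm-det}, we also need a way to move zeros off the imaginary axis.

\begin{lem}\label{lem-push}
Let $F\in\R_d^+$ be quasi-stable with $d$ odd, and let $a>0$. Then $\big(a+x\frac{d}{dx}\big)^jF$ is stable for every $j\ge d$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_d$ be the zeros of $F$. Since $d$ is odd, one of them is real, and hence negative. Put $G=aF+xF'\in\R_d^+$. If $\re x\ge0$, $x\ne0$ and $F(x)\ne0$, then
\[
\re\frac{G(x)}{xF(x)}=\re\frac ax+\sum_{i=1}^d\re\frac1{x-z_i}>0 .
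\]
Also $G(0)\neq0$. So $G$ is quasi-stable, and each of its zeros on the imaginary axis is a zero of $F$. At such a point the multiplicity in $G$ is one less than the multiplicity in $F$. After $d$ repetitions no zero is left on the imaginary axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
If $S_g$ and $T_g$ are stable, then they remain stable under small changes of $g$. By Theorem \ref{thm-main}, $g$ is then an interior point of $X_n$.

Conversely, let $g$ be an interior point. The maps $g\mapsto S_g$ and $g\mapsto T_g$ are linear surjections of $V_n$ onto $V_{2q+1}$ and $V_{2p-1}$, so they are open. Hence $S_g(x-\varepsilon)$ and $T_g(x-\varepsilon)$ are quasi-stable for small $\varepsilon>0$, and therefore $S_g$ and $T_g$ are stable. The Routh--Hurwitz criterion now gives the first assertion.

By condition (v) of Theorem \ref{thm-main}, the set $X_n$ is closed in $\R_n^+$. For $g\in X_n$ and $\varepsilon>0$, put
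\[
g_\varepsilon=\sum_{k=0}^n(1+\varepsilon k)^nb_kx^k .
\]
By \eqref{eq-S} and \eqref{eq-T},
\[
S_{g_\varepsilon}=\Big(1+\varepsilon x\frac d{dx}\Big)^nS_g,\qquad
T_{g_\varepsilon}=\Big(1+\varepsilon+\varepsilon x\frac d{dx}\Big)^nT_g .
\]
Both are stable by Lemma \ref{lem-push}. Thus $g_\varepsilon$ is an interior point of $X_n$, and $g_\varepsilon\to g$ as $\varepsilon\to0$.
\end{proof}

\subsection{Bia{\l}as and G\'ora's products}

Here we apply Theorem \ref{thm-main} to each block of consecutive coefficients.

\begin{proof}[Proof of Theorem \ref{thm-block}]
Put $g_j=b_j+b_{j+1}x+\dots+b_{j+m}x^m$ for $0\le j\le n-m$. For $\deg f\le m$ we have $g*(x^jf)=x^j(g_j*f)$. By Theorem \ref{thm-main}, the products in question are all stable if and only if $S_{g_j}$ and $T_{g_j}$ are quasi-stable for all $j$.

If $m$ is even, then $d=m-1$, and
\[
x^jS_{g_j}=g*(x^jQ^d),\qquad x^{j+1}T_{g_j}=g*(x^{j+1}Q^d).
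\]
These are exactly the polynomials listed in the theorem.

If $m=2l+1$ is odd, then $d=m$, and
\[
x^jS_{g_j}=g*(x^jQ^m),\qquad x^{j+1}T_{g_j}=g*(x^{j+1}Q^{m-2}).
\]
It suffices to show that the quasi-stability of all $S_{g_j}$ implies that of all $T_{g_j}$. For $j<n-m$, apply Lemma \ref{lem-spread} to $g_{j+1}$ with $N=l$ and $h=(1+y)^{l-1}$. For $j=n-m\ge1$, apply it to $g_{j-1}$ with $N=l$ and $h=y(1+y)^{l-1}$. In both cases we find that $g*(x^{j+1}Q^{m-2})$ is quasi-stable.
\end{proof}

\section{Multiplier sequences}\label{sec-infinite}

In this section we pass to infinite sequences. We prove Theorem \ref{thm-entire} and then use it to exhibit preservers of stability that do not preserve real-rootedness.

\subsection{Entire functions}

Write $(j)_k=j(j-1)\cdots(j-k+1)$ for the falling factorial. The following lemma recovers the polynomial tests from the functions in \eqref{eq-Phi}.

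\begin{lem}\label{lem-jensen}
Let $\Phi=\sum_k\phi_kx^k\in\mathcal L$ with $\phi_0,\phi_1>0$. Then, for every $j\ge0$, the polynomial
\[
\sum_{k=0}^{2j+1}(j)_{\lfloor k/2\rfloor}\,\phi_kx^k
\]
is quasi-stable.
\end{lem}

\begin{proof}
Let $\Phi$ be the limit of quasi-stable polynomials $u_\nu(x^2)+xv_\nu(x^2)$. Their coefficients converge to those of $\Phi$. So we may assume that $u_\nu(0)>0$ and $v_\nu(0)>0$, and then $v_\nu\prec u_\nu$.

Fix $\nu$, choose $N\ge\max(\deg u_\nu,\deg v_\nu)$, and put
\[
h(y)=\sum_k\binom Nk(j)_k\,y^k=\sum_k\binom jk(N)_k\,y^k .
\]
The reversed polynomial $y^Nh(1/y)$ equals $(1+\frac d{dy})^jy^N$, which is real-rooted by Rolle's theorem. Hence $h\in\RR$. Composition with $h$ multiplies the coefficient of $y^k$ by $(j)_k$, and it preserves the constant term. By Lemmas \ref{lem-comp} and \ref{lem-HB}, the polynomial
\[
(u_\nu\circ_Nh)(x^2)+x\,(v_\nu\circ_Nh)(x^2)
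\]
is quasi-stable. It has degree at most $2j+1$, and as $\nu\to\infty$ it tends to the nonzero polynomial in the statement. Hurwitz's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-entire}]
Put $\gamma^+=\{\gamma_{k+1}\}_{k\ge0}$. Suppose first that $\Phi_0,\Phi_1\in\mathcal L$. Since $(j)_k/k!=\binom jk$, Lemma \ref{lem-jensen} shows that $\gamma[Q^{2j+1}]$ and $\gamma^+[Q^{2j+1}]$ are quasi-stable for every $j$. So for each $n\ge3$, the polynomial $\sum_{k=0}^n\gamma_kx^k$ satisfies condition (v) of Theorem \ref{thm-main}. Hence $\gamma$ preserves stability in all degrees.

Conversely, suppose that $\gamma$ preserves stability. By Theorem \ref{thm-main} it also preserves quasi-stability. So does $\gamma^+$, because $x\gamma^+[f]=\gamma[xf]$.

Applying $\gamma$ to $x^k(1+x^2)^2$ shows that the even polynomial $\gamma_k+2\gamma_{k+2}x^2+\gamma_{k+4}x^4$ is quasi-stable. Its zeros therefore lie on the imaginary axis, which forces
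\[
\gamma_{k+2}^2\ge\gamma_k\gamma_{k+4}\qquad(k\ge0).
\]
It follows that $\gamma_k\le C\rho^k$ for some constants $C$ and $\rho$. Thus $\Phi_0$ and $\Phi_1$ are entire.

The polynomials $\gamma\big[(1+x)(1+x^2/j)^j\big]$ are quasi-stable. Their coefficients are nonnegative and bounded by those of $\Phi_0$, and they tend to those of $\Phi_0$ as $j\to\infty$. So these polynomials converge to $\Phi_0$ locally uniformly, and $\Phi_0\in\mathcal L$. The same argument with $\gamma^+$ gives $\Phi_1\in\mathcal L$.
\end{proof}

\subsection{An example}

Let $a,b>0$, and put $\gamma_{2k}=k+a$ and $\gamma_{2k+1}=k+b$. Then
\[
\Phi_0=(a+bx+x^2+x^3)\,e^{x^2},\qquad \Phi_1=\big(b+(a+1)x+x^2+x^3\big)\,e^{x^2}.
\]
A nonzero function in $\mathcal L$ has no zero with positive real part, and $e^{x^2}$ is the limit of the quasi-stable polynomials $(1+x^2/j)^j$. So $\Phi_0,\Phi_1\in\mathcal L$ exactly when both cubic factors are quasi-stable. By \eqref{eq-cubic} and Theorem \ref{thm-entire}, the sequence $\gamma$ preserves stability if and only if
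\[
a\le b\le a+1 .
\]

On the other hand, a positive sequence that preserves real-rootedness must be log-concave, as one sees by applying it to $x^k(1+x)^2$. In our example,
\begin{align*}
\gamma_{2k+1}^2-\gamma_{2k}\gamma_{2k+2}&=(2b-2a-1)k+O(1),\\
\gamma_{2k+2}^2-\gamma_{2k+1}\gamma_{2k+3}&=(2a+1-2b)k+O(1).
\end{align*}
So log-concavity forces $b=a+\frac12$. Every other $b\in[a,a+1]$ gives a sequence that preserves the stability of real polynomials but does not preserve real-rootedness.

\end{document}
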